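\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{col}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{fact}[thrm]{Proposition}

\DeclareMathOperator{\dom}{dom}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}

\title[A short proof of the Krupski--Marciszewski theorem]{A short proof that $C_p(X)$ need not be homeomorphic to $C_p(X)\times C_p(X)$ for metrizable $X$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Krupski and Marciszewski that $C_p(B)$ is not homeomorphic to its square, where $B\subseteq\RR$ is Kuratowski's rigid Bernstein set. The proof uses no homotopy theory and no earlier results on maps between function spaces. It also applies to a Cook continuum, and so gives a compact metrizable example.
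\end{abstract}

\maketitle

\section{Introduction}

For a Tychonoff space $X$, we write $C_p(X)$ for the set of continuous functions $X\to\RR$ with the topology inherited from $\RR^X$. Arhangel'skii asked whether $C_p(X)$ must be homeomorphic to its square when $X$ is infinite and either compact or metrizable; see \cite{A} and the references in \cite{KM}.

Gul'ko \cite{G} and Marciszewski \cite{M1} found compact nonmetrizable counterexamples, and Kucharski \cite{Kuc} has recently found one among separable compact lines. In the metrizable case, Pol \cite{P} ruled out linear homeomorphisms for a rigid Bernstein set and for a Cook continuum, and van Mill, Pelant and Pol \cite{vMPP} ruled out uniform homeomorphisms for the latter space. Arbitrary homeomorphisms were handled by Krupski and Marciszewski \cite{KM}. The aim of this note is a simpler proof of their theorem, for the same set $B$.

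\begin{thrm}[Krupski--Marciszewski]\label{main}
The rigid Bernstein set $B$ is an infinite zero-dimensional subspace of $\RR$ for which $C_p(B)$ and $C_p(B)\times C_p(B)$ are not homeomorphic.
\end{thrm}

The proof in \cite{KM} has two main tools. The first is a decomposition of the underlying space into $G_\delta$-sets that carry continuous ``support'' maps, deduced from Krupski's refinement \cite{K1} of a theorem of Okunev \cite{O}. We replace it by Lemma \ref{support}, where the graphs of the support maps are written down explicitly. Their domains turn out to be closed, so a weak form of the rigidity of $B$ suffices, and the Hurewicz theorem and the successive refinements of uncountable sets are no longer needed. The second tool, \cite[Lemma 2.2]{KM}, rests on the noncontractibility of spheres and supplies two test functions. We dispense with it: our test functions are the images of $e$ and $-e$ for a single bump function $e$. The idea of ending the proof with a connected set on which a nonvanishing function changes sign is taken from \cite{KM}.

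Section 2 contains the lemma on supports, Section 3 deals with the set $B$, and Section 4 completes the proof. Section 5 records two by-products, one of which answers \cite[Question 5.1]{KM}.

\section{Preliminaries}

From now on $X$ and $Y$ are separable metrizable spaces. The space $C_p(X,\RR^k)$ consists of the continuous maps $X\to\RR^k$, with the pointwise topology, and $|\cdot|$ is the Euclidean norm. We identify $C_p(X)\times C_p(X)$ with $C_p(X,\RR^2)$.

A \emph{partial map} from $Y$ to $X$ will always mean a continuous map from a closed subset of $Y$ into $X$. A composition $t\circ s$ of partial maps is a partial map, with domain $s^{-1}(\dom t)$. For a family $\cS$ of partial maps we put
$$\cS(y)=\{s(y): s\in\cS,\ y\in\dom s\}.$$

Finite sets satisfying condition \eqref{control} below are a standard device, see \cite{M2,O,K1}. Playing their minimality against continuity at a second function is an idea of Marciszewski \cite[Lemma 3.4]{M2}, and the use of a compactification follows Okunev \cite{O}. The new ingredient is the definition of the sets $\Gamma$.

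\begin{lemma}\label{support}
Let $T:C_p(X,\RR^k)\to C_p(Y,\RR^l)$ be continuous, with $T(0)=0$. There is a countable family $\cS$ of partial maps from $Y$ to $X$ such that, for all $y\in Y$ and $\varepsilon>0$, some finite $A\subseteq\cS(y)$ and some $\delta>0$ satisfy
\begin{equation}\label{control}
|T(g)(y)|\le\varepsilon\quad\text{whenever}\quad |g|<\delta\text{ on }A.
\end{equation}
\end{lemma}

\begin{proof}
Regard $X$ as a subspace of the Hilbert cube $Q$. Fix a countable base of $Q$ and a countable dense set $\mathcal F\subseteq C_p(X,\RR^k)$, for instance the polynomial maps with rational coefficients.

Take $f\in\mathcal F$, rationals $0<\varepsilon<\eta$, and basic open sets $U,V\subseteq Q$ with $\overline V\subseteq U$. Call a continuous function $u:Q\to[0,1]$ a \emph{cut-off} if $u=1$ outside $U$. Let $\Gamma=\Gamma(f,\varepsilon,\eta,U,V)$ be the set of all $(y,a)\in Y\times\overline V$ such that, for every cut-off $u$,
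\begin{enumerate}
\item[(a)] if $u=0$ on a neighborhood of $a$, then $|T(uf)(y)|\le\varepsilon$;
\item[(b)] if $u=1$ on a neighborhood of $a$, then $|T(uf)(y)|\ge\eta$.
\end{enumerate}

\medskip
\textbf{Claim.} $\Gamma$ is the graph of a partial map from $Y$ to $X$.
\medskip

Let $(y,a)\in\Gamma$. If also $(y,a')\in\Gamma$ with $a'\ne a$, then a cut-off equal to $0$ near $a$ and to $1$ near $a'$ gives $\eta\le\varepsilon$, which is false. So $\Gamma$ is the graph of a function.

To see that $a\in X$, take cut-offs $u_n$ equal to $0$ near $a$ and to $1$ outside the $\frac1n$-ball about $a$. If $a\notin X$, then $u_nf\to f$ pointwise on $X$, and (a) gives $|T(f)(y)|\le\varepsilon$. This contradicts (b) for $u\equiv1$.

For a fixed $u$, the pairs $(y,a)$ violating (a) or (b) form an open set, because $T(uf)$ is a continuous function on $Y$. Hence $\Gamma$ is closed in $Y\times\overline V$. Since $\overline V$ is compact, the projection $\Gamma\to Y$ is a closed map. Thus our function has closed domain, and its preimages of closed sets are closed. The Claim follows.

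\medskip
Let $\cS$ consist of the countably many partial maps so obtained. Fix $y\in Y$ and $\varepsilon>0$, which we may assume to be rational. By continuity of $T$ at $0$, condition \eqref{control} holds for some $\delta>0$ and some finite $A\subseteq X$. Keeping $\delta$ fixed, take $A$ minimal under inclusion. We show that every $a\in A$ belongs to $\cS(y)$.

By minimality, there is a function $f$ with
$$|f|<\delta\text{ on }A\setminus\{a\}\quad\text{and}\quad|T(f)(y)|>\varepsilon.$$
These conditions are open, so we can take $f\in\mathcal F$. Choose a rational $\eta$ with $\varepsilon<\eta<|T(f)(y)|$. By continuity of $T$ at $f$, there is a finite set $F$ with $A\subseteq F\subseteq X$ such that $|T(g)(y)|>\eta$ whenever $g=f$ on $F$. Choose basic open sets with $a\in V\subseteq\overline V\subseteq U$ and $U\cap F=\{a\}$.

For every cut-off $u$ we now have $uf=f$ on $F\setminus\{a\}$. If $u(a)=0$, then $|uf|<\delta$ on $A$, which gives (a). If $u(a)=1$, then $uf=f$ on $F$, which gives (b). So $(y,a)\in\Gamma(f,\varepsilon,\eta,U,V)$, as required.
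\end{proof}

\section{Kuratowski's rigid Bernstein set}

The set $B$ of \cite{P,KM} comes from a construction of Kuratowski \cite{Ku}. Enumerate as $h_\alpha:C_\alpha\to\RR$, $\alpha<2^\omega$, all continuous maps whose domain is a Cantor set in $\RR$ and whose range is uncountable and misses the domain. Each $h_\alpha$ has $2^\omega$ values. We can therefore pick, by transfinite recursion, points $x_\alpha\in C_\alpha$ such that neither $x_\alpha$ nor $h_\alpha(x_\alpha)$ is among the points $x_\beta,h_\beta(x_\beta)$ with $\beta<\alpha$. The set $B=\{x_\alpha:\alpha<2^\omega\}$ then satisfies
\begin{equation}\label{kill}
x_\alpha\in B\cap C_\alpha\quad\text{and}\quad h_\alpha(x_\alpha)\notin B\quad\text{for all }\alpha<2^\omega.
\end{equation}
Translations show that every Cantor set in $\RR$ is the domain of one listed map and the range of another. It thus meets both $B$ and $\RR\setminus B$; that is, $B$ is a Bernstein set. In particular, $B$ is uncountable, and it is zero-dimensional because it contains no interval.

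Call a set $H\subseteq X$ \emph{movable} in $X$ if it is closed and there is a homeomorphic embedding $H\to X$ without fixed points. The only rigidity we need is the following standard fact, a weak form of \cite[Lemma 3.2]{KM}.

\begin{lemma}\label{rigid}
Every movable subset of $B$ is countable.
\end{lemma}

\begin{proof}
We use two classical theorems: a homeomorphism between subsets of $\RR$ extends to a homeomorphism between $G_\delta$-subsets of $\RR$ (Lavrentiev), and an uncountable $G_\delta$-subset of $\RR$ contains a Cantor set; see \cite[3.9 and 13.6]{Ke}.

Let $H$ be closed in $B$, let $h:H\to B$ be an embedding without fixed points, and let $\tilde h$ be its Lavrentiev extension. With the closure taken in $\RR$, the set
$$G=\{x\in\overline H\cap\dom\tilde h:\ \tilde h(x)\ne x\}$$
is a $G_\delta$-set, and $G\cap B=H$. If $H$ is uncountable, then $G$ contains a Cantor set $C$. Passing to a small clopen piece of $C$, we may assume that $\tilde h(C)\cap C=\emptyset$. Then $\tilde h\upharpoonright C=h_\alpha$ for some $\alpha$. Hence $x_\alpha\in H$ and $h_\alpha(x_\alpha)=h(x_\alpha)\in B$, contrary to \eqref{kill}.
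\end{proof}

In particular, $B$ is rigid: an autohomeomorphism other than the identity would have no fixed points in $B\cap I$ for some nondegenerate closed interval $I$, and $B\cap I$ is uncountable.

\section{Proof of Theorem \ref{main}}

Since $B$ is uncountable, Lemma \ref{rigid} reduces the theorem to the following statement.

\begin{fact}\label{criterion}
If a separable metrizable space $X$ is not a countable union of movable sets, then $C_p(X)$ is not homeomorphic to $C_p(X,\RR^2)$.
\end{fact}

\begin{proof}
Suppose that $\Phi:C_p(X)\to C_p(X,\RR^2)$ is a homeomorphism. After a translation, $\Phi(0)=0$. Apply Lemma \ref{support} to $\Phi$ and to $\Phi^{-1}$, and close the union of the two families under composition. This gives a countable family $\cS$ that serves for both maps.

Let $d$ be a compatible metric on $X$. For $s,t\in\cS$ and $n\ge1$, the closed set
$$\{x\in\dom(t\circ s):\ t(s(x))=x,\ d(x,s(x))\ge\tfrac1n\}$$
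is movable, as witnessed by $s$. Fix a point $c\in X$ outside all these sets, and put $D=\cS(c)\setminus\{c\}$. Then
\begin{equation}\label{invariant}
\cS(c)\subseteq D\cup\{c\}\quad\text{and}\quad\cS(x)\subseteq D\ \text{ for all }x\in D.
\end{equation}
Indeed, if $x=s(c)\ne c$ and $t\in\cS$ is defined at $x$, then $t(x)=(t\circ s)(c)\in\cS(c)$, and $t(x)\neq c$ by the choice of $c$.

In either function space, call a set of the form $\{g:|g|<\delta\text{ on }A\}$, with $A\subseteq D$ finite and $\delta>0$, a \emph{$D$-neighborhood}. A finite intersection of $D$-neighborhoods contains a $D$-neighborhood.

Use \eqref{control} and \eqref{invariant} at the point $c$, first for $\Phi^{-1}$ and then for $\Phi$. We get $r>0$ and $D$-neighborhoods $V_0\subseteq C_p(X,\RR^2)$ and $U_0\subseteq C_p(X)$ such that
\begin{align}
v\in V_0,\ |v(c)|<r\quad&\Longrightarrow\quad|\Phi^{-1}(v)(c)|<1,\label{one}\\
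f\in U_0,\ f(c)=0\quad&\Longrightarrow\quad|\Phi(f)(c)|<r.\label{two}
\end{align}
Used at the points of $D$, conditions \eqref{control} and \eqref{invariant} show that the preimage of a $D$-neighborhood under $\Phi$ or $\Phi^{-1}$ contains a $D$-neighborhood. So we can choose $D$-neighborhoods $V\subseteq V_0$ and then $U$ with
$$\Phi^{-1}(V)\subseteq U_0\quad\text{and}\quad\Phi(U)\subseteq V.$$
Since $c\notin D$, there is $e\in C_p(X)$ with $e(c)=1$ that vanishes on the finite sets defining $U$ and $V$.

The set
$$Z=\{v\in V:|v(c)|\ge r\}$$
is connected. Indeed, it is the image of
$$\{w\in V:w(c)=0\}\times\{z\in\RR^2:|z|\ge r\}$$
under the continuous map $(w,z)\mapsto w+ez$; the first factor is convex, and the second is the plane with an open disc removed.

By \eqref{two} and the inclusion $\Phi^{-1}(V)\subseteq U_0$, the continuous real function $v\mapsto\Phi^{-1}(v)(c)$ has no zero on $Z$. It takes the values $1$ and $-1$ at $\Phi(e)$ and $\Phi(-e)$. These two points lie in $V$, because $\pm e\in U$, and hence in $Z$, by \eqref{one}. This contradicts the connectedness of $Z$.
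\end{proof}

\section{Remarks}

\subsection{A compact metrizable example}

Cook \cite{C} constructed a nondegenerate metrizable continuum $M$ such that the only nonconstant continuous maps from subcontinua of $M$ into $M$ are the inclusions. It is suggested in \cite{KM} as a possible counterexample to the compact metrizable case of Arhangel'skii's problem \cite[Question 5.1]{KM}. Because the domains in Lemma \ref{support} are closed, we can confirm this.

\begin{col}
The space $C_p(M)$ is not homeomorphic to $C_p(M)\times C_p(M)$.
\end{col}

\begin{proof}
Every nonempty open subset of $M$ contains a nondegenerate continuum, by Janiszewski's theorem \cite[\S47.III]{Ku2}. The only embedding of such a continuum into $M$ is the inclusion, so movable subsets of $M$ are nowhere dense. By the Baire category theorem, Proposition \ref{criterion} applies.
\end{proof}

\subsection{Closed decompositions}

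The next statement is due to Marciszewski \cite{M2} with $G_\delta$-sets in place of closed sets. The closed version and its consequence for dimension are asserted in Krupski's preprint \cite{K2}, with a different argument, although the later paper \cite{KM} works only with $G_\delta$-sets. Nothing in this note relies on \cite{K2}.

\begin{col}
If $X$ and $Y$ are separable metrizable and $C_p(X)$ is homeomorphic to $C_p(Y)$, then $Y$ is a countable union of closed sets that embed in $X$.
\end{col}

\begin{proof}
We combine Lemma \ref{support} with the back-and-forth argument of \cite{M2}. Let $\Phi:C_p(X)\to C_p(Y)$ be a homeomorphism with $\Phi(0)=0$, and let $\cS$ and $\cS'$ be the families for $\Phi$ and $\Phi^{-1}$. Given $y\in Y$, take $A\subseteq\cS(y)$ and $\delta$ satisfying \eqref{control} for $\Phi$ and $\varepsilon=1$. There is a finite set $A'\subseteq\bigcup_{a\in A}\cS'(a)$ such that every $g\in C_p(Y)$ vanishing on $A'$ satisfies $|\Phi^{-1}(g)|<\delta$ on $A$, and hence $|g(y)|\le1$. This forces $y\in A'$. So $Y$ is covered by the closed sets $\{y:t(s(y))=y\}$, where $s\in\cS$ and $t\in\cS'$, and $s$ embeds such a set in $X$.
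\end{proof}

By symmetry and the subspace and countable closed sum theorems of dimension theory, it follows that $\dim X=\dim Y$ for such spaces.

\begin{thebibliography}{99}

\bibitem{A} A.V. Arhangel'skii, \emph{Problems in $C_p$-theory}, in: Open Problems in Topology, North-Holland, 1990, 601--615.

\bibitem{C} H. Cook, \emph{Continua which admit only the identity mapping onto non-degenerate subcontinua}, Fund. Math. 60 (1967), 241--249.

\bibitem{G} S.P. Gul'ko, \emph{Spaces of continuous functions on ordinals and ultrafilters}, Math. Notes 47 (1990), 329--334.

\bibitem{Ke} A.S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{K1} M. Krupski, \emph{On the $t$-equivalence relation}, Topology Appl. 160 (2013), 368--373.

\bibitem{K2} M. Krupski, \emph{Topological dimension of a space is determined by the pointwise topology of its function space}, preprint, arXiv:1411.1549.

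\bibitem{KM} M. Krupski, W. Marciszewski, \emph{A metrizable $X$ with $C_p(X)$ not homeomorphic to $C_p(X)\times C_p(X)$}, Israel J. Math. 214 (2016), 245--258; numbering as in arXiv:1503.04229.

\bibitem{Kuc} K. Kucharski, \emph{Function spaces on separable compact lines}, preprint, arXiv:2607.02713.

\bibitem{Ku} K. Kuratowski, \emph{Sur la puissance de l'ensemble des ``nombres de dimension'' au sens de M. Fr\'echet}, Fund. Math. 8 (1926), 201--208.

\bibitem{Ku2} K. Kuratowski, \emph{Topology}, vol. II, Academic Press and PWN, 1968.

\bibitem{M1} W. Marciszewski, \emph{A function space $C(K)$ not weakly homeomorphic to $C(K)\times C(K)$}, Studia Math. 88 (1988), 129--137.

\bibitem{M2} W. Marciszewski, \emph{On properties of metrizable spaces $X$ preserved by $t$-equivalence}, Mathematika 47 (2000), 273--279.

\bibitem{vMPP} J. van Mill, J. Pelant, R. Pol, \emph{Note on function spaces with the topology of pointwise convergence}, Arch. Math. 80 (2003), 655--663.

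\bibitem{O} O. Okunev, \emph{A relation between spaces implied by their $t$-equivalence}, Topology Appl. 158 (2011), 2158--2164.

\bibitem{P} R. Pol, \emph{On metrizable $E$ with $C_p(E)\not\cong C_p(E)\times C_p(E)$}, Mathematika 42 (1995), 49--55.

\end{thebibliography}

\end{document}
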